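\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\g{\mathfrak g}
\renewcommand\b{\mathfrak b}
\renewcommand\t{\mathfrak t}
\renewcommand\u{\mathfrak u}
\newcommand\p{\mathfrak p}
\newcommand\rr{\mathfrak r}
\newcommand\m{\mathfrak m}
\newcommand\X{\mathfrak X}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Pol{\mathcal P}
\newcommand\Val{\mathcal V}
\newcommand\Env{\mathcal U}
\newcommand\SL{\operatorname{SL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\vol{\operatorname{vol}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[Degree bounds for covariants and weight lattices]{Degree bounds for covariants and weight lattices of $G$-varieties}
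\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $U$ be a maximal unipotent subgroup of a connected reductive group $G$, and let $X$ be a closed irreducible $G$-subvariety of a $G$-module $V$. We prove that the field $\C(X)^U$ is generated by $U$-invariant polynomials of degree at most $26(\dim G)^5$. The bound depends on neither $V$ nor $X$. In particular, the highest weights occurring up to this degree generate the weight lattice of $X$. The same bound holds for the root monoid, and hence for the root lattice, the valuation cone and the Weyl group of $X$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All varieties and groups below are defined over $\C$.

Let $G$ be a connected reductive group, $B$ a Borel subgroup, and $U$ the unipotent radical of $B$. Consider a closed irreducible $G$-subvariety $X$ of a $G$-module $V$. By a {\it covariant} we mean a nonzero $B$-semiinvariant regular function on $X$. Covariants generate the field $\C(X)^U$. Their weights generate the {\it weight lattice} $\X_{G,X}$, and the ratios of covariants of equal weight give the field $\C(X)^B$. The embedding theory of Luna and Vust, \cite{LV}, starts from these objects.

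For homogeneous spaces and affine homogeneous vector bundles, Losev \cite{lattices} gave an algorithm computing $\X_{G,X}$. It combines a reduction due to Panyushev, \cite{Panyushev}, with the classifications obtained in \cite{ranks},\cite{Weyl},\cite{lattices}. For an arbitrary $X$ there is a more naive procedure: list the covariants degree by degree. To use it one has to know when to stop.

The purpose of this paper is to show that one may stop at a degree which depends only on $G$, and does so polynomially. Our main result, Theorem \ref{Thm:main}, is the following.

\smallskip
{\it For all $V$ and $X$, the field $\C(X)^U$ is generated by covariants of degree at most $26(\dim G)^5$.}
\smallskip

\noindent Thus these covariants separate $U$-orbits in general position, and their weights generate $\X_{G,X}$. By Theorem \ref{Thm:tails}, the multiplication of polynomials of bounded degree also determines the root lattice, the valuation cone and the Weyl group of $X$. There are no assumptions on the singularities or the complexity of $X$, and no classification of subgroups or modules is used.

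Let us compare this with known degree bounds. The model is Noether's theorem, \cite{Noether}: the invariants of a finite group are generated in degree at most its order, whatever the module. For an infinite group there is no bound independent of the module, either for generators of the algebra of invariants or for separating sets, see \cite{DK},\cite{KK}. The general bounds for algebras of invariants, \cite{Derksen}, are exponential in $\dim G$, and exponential growth does occur, \cite{DM}. Degree bounds for fields have been studied mostly for finite groups, see \cite{BGHR} and the references there. Examples in Subsection \ref{SUB:examples} show that our theorem fails if $\C(X)^U$ is replaced by $\C[X]^U$ or by $\C(X)^G$.

For $G=\SL_2$ the statement goes back to the theory of associated forms of Hermite and Clebsch, \cite{Clebsch}: every covariant of a binary form is a rational function of covariants of degree at most $3$. See \cite{DES} for a modern use of these covariants. The classical argument applies to any action of the additive group, and its iteration along a central series of $U$ leads to the bound $3^{\dim U}$. So the real issue is polynomiality. A construction of generators of $\C(V)^U$ is given in \cite{VP}, and explicit generators for tuples of matrices in \cite{Panov}. We know of no earlier polynomial bound, even for weight lattices. We do not determine the optimal exponent: our lower bound is only linear in the rank.

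The proof has three parts. Let $m_\alpha$ be the maximum of a simple coroot $\alpha^\vee$ on the moment polytope of $X$. These numbers may be of completely different orders of magnitude for different $\alpha$, and this is the main difficulty. First, we find one highest weight of polynomial degree that attains all the $m_\alpha$ up to a polynomial factor. Second, we show that $\C(X)$ is generated by those coordinates whose distance from the highest weight, in the direction of each $\alpha$, is at most a polynomial multiple of $m_\alpha$. Third, we use the highest weight from the first part to turn these coordinates into covariants.

Several ideas are borrowed. In the first part we use the distribution of highest weights in tensor powers of a vector, as in \cite{KW}, and Mumford's argument from \cite{Ness}. We combine them with the use of Markov's inequality on a discrete set, known from \cite{EZ},\cite{NS}. The third part rests on an algebraic form of Kotlarski's observation, \cite{Kotlarski}, that the differences of three independent random variables determine their laws up to a shift.

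The text is arranged as follows. Section \ref{SEC:notation} fixes the notation, and Section \ref{SEC:known} collects the standard facts that we need. The first two parts of the proof occupy Section \ref{SEC:polytope}. In Section \ref{SEC:main} we state and prove the main theorems. Section \ref{SEC:algorithm} records the resulting procedure for computing weight lattices. Sections \ref{SEC:known}--\ref{SEC:main} open with short introductions of their own.

\section{Notation and conventions}\label{SEC:notation}
Lie algebras of algebraic groups are written in the matching German letters.

{\bf Roots and weights.} We assume that $G$ is not a torus, for otherwise there is nothing to prove. Fix a maximal torus $T\subset B$. Let $\Delta\supset\Delta^+\supset\Pi$ be the sets of roots, positive roots and simple roots. Put
$$N=\#\Delta^+,\qquad r=\#\Pi,\qquad D=5000\,rN^4.$$
Since $r+2N\leqslant\dim G$, we have $r(N/2)^4\leqslant(\dim G/5)^5$, whence $D\leqslant26(\dim G)^5$. We use three elementary estimates. The height of a root or a coroot is at most $N$. The coefficients of a coroot in the basis of simple coroots are at most $6$. Cartan integers are at least $-3$.

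{\bf Varieties and degrees.} Unless stated otherwise, $X$ is a closed irreducible $G$-subvariety of a finite dimensional $G$-module $V$, and $A=\C[X]$. The restrictions of polynomials of degree at most $d$ form the submodule $A_{\leqslant d}\subset A$.

The following symbols are used without further explanation.
\begin{longtable}{p{2.2cm} p{9.4cm}}
$e_\beta$& a root vector for $\beta\in\Delta$.\\
$K$& the field $\C(X)^U$.\\
$K_\chi$& the space of elements of weight $\chi$ in $K$.\\
$M_1M_2$& the span of the products of elements of subspaces $M_1,M_2\subset A$.\\
$\Env(\g)$& the universal enveloping algebra of $\g$.\\
$V(\lambda)$& the simple module with highest weight $\lambda$.\\
$W$& the Weyl group of $G$.\\
$X_f$& the set of points of $X$ where $f\neq0$.\\
$\X_{G,X}$& the weight lattice $\{\chi\mid K_\chi\neq0\}$.\\
$\lambda_\alpha$& the number $\langle\lambda,\alpha^\vee\rangle$, for $\lambda\in\t^*$ and $\alpha\in\Delta$.\\
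$\rho$& half the sum of the positive roots.
\end{longtable}

\section{Known results and constructions}\label{SEC:known}
\subsection{Introduction}
Everything in this section is standard. We recall the local structure theorem and the definitions of the root monoid, the root lattice and the valuation cone. Then we explain the passage to cones.

\subsection{Local structure}\label{SUB:local}
Let $\Pi_0$ be the set of simple roots orthogonal to all highest weights of $A$, and put $\Pi_1=\Pi\setminus\Pi_0$. Let $P\supset B$ be the parabolic subgroup whose Levi subgroup $L\supset T$ has the simple roots $\Pi_0$. Denote by $R$ the unipotent radical of $P$ and by $\Delta_1$ the set of roots of $R$. Put $n=\dim R\leqslant N$.

The highest weights of the $L$-module $A^R$ are orthogonal to $\Pi_0$. Hence $A^R=A^U$ and $\C(X)^R=K$. A highest weight $\lambda$ of $A$ is called {\it generic} if $\lambda_\alpha>0$ for all $\alpha\in\Pi_1$. Such weights exist, because highest weights form a monoid.

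\begin{Prop}[\cite{BLV},\cite{Knop3}]\label{Prop:LST}
Let $f$ be a covariant of generic weight $\lambda$. Put $y_\beta=(e_{-\beta}f)/f$ for $\beta\in\Delta_1$, and let $Z\subset X_f$ be the set of common zeros of the $y_\beta$. Then $Z$ is $T$-stable, and the map $R\times Z\rightarrow X_f$, $(u,z)\mapsto uz$, is an isomorphism. The functions $y_\beta$ depend only on $u$ and freely generate the algebra $\C[R]$.
\end{Prop}

Indeed, $x\mapsto(\xi\mapsto(\xi f)(x)/f(x))$ is a $P$-morphism from $X_f$ to the affine subspace $\lambda+\p^\perp\subset\g^*$, on which $R$ acts simply transitively.

We call $Z$ the {\it slice} of $f$. For $a\in A$ define $\widetilde a\in A^U[f^{-1}]$ by $\widetilde a(uz)=a(z)$. The map $a\mapsto\widetilde a$ is a $T$-equivariant algebra homomorphism, identical on $A^U$.

\begin{defi}
Let $\sigma=\sum_{\alpha\in\Pi}k_\alpha\alpha$. The {\it depth} of a vector $a\in V(\nu)$ of weight $\nu-\sigma$ is the collection of the numbers $\delta_\alpha(a)=k_\alpha$, $\alpha\in\Pi_1$. The same collection is the depth of a function of weight $-\sigma$ on $R$, where $T$ acts by conjugation. We write $\delta(a)\leqslant\lambda$ if $\delta_\alpha(a)\leqslant\lambda_\alpha$ for all $\alpha\in\Pi_1$.
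\end{defi}

\subsection{Root monoids, root lattices and valuations}
\begin{defi}
Let $M_1,M_2\subset A$ be simple submodules with highest weights $\nu_1,\nu_2$, and let $\nu$ be a highest weight of $M_1M_2$. Then $\nu_1+\nu_2-\nu$ is called a {\it tail}. It has {\it degree at most $d$} if one can choose $M_1,M_2\subset A_{\leqslant d}$. The monoid generated by all tails is the {\it root monoid} of $X$.
\end{defi}

A $G$-automorphism of $\C(X)$ is {\it central} if it acts on each $K_\chi$ by a scalar. The {\it root lattice} $\Lambda_{G,X}$ consists of those $\chi\in\X_{G,X}$ for which this scalar is always $1$, see \cite{Knop8}.

A $G$-invariant $\Q$-valued valuation of $\C(X)$ is {\it central} if it vanishes on $\C(X)^B\setminus\{0\}$. Its values on semiinvariants define an element of $\Hom(\X_{G,X},\Q)$. These elements form the {\it valuation cone} $\Val_{G,X}$. By \cite{Knop3}, Theorem 7.4, this cone is a Weyl chamber of the Weyl group $W_{G,X}$ of $X$. So $W_{G,X}$ is generated by the reflections in its walls.

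\subsection{Reduction to cones}\label{SUB:cones}
Let $\widehat X\subset\C\oplus V$ be the closure of $\C^\times(1,X)$, and let $t$ be the first coordinate. The component of degree $d$ in $\C[\widehat X]$ is identified with $t^dA_{\leqslant d}$, and $\C(\widehat X)^U=K(t)$. Hence if $\C(\widehat X)^U$ is generated by covariants of degree at most $d$, then so is $K$.

Now suppose that $X\neq\{0\}$ is itself a cone, so that $A=\bigoplus_dA_d$. Let $\Gamma_d$ be the set of highest weights of $A_d$. Then $\Gamma_d+\Gamma_e\subset\Gamma_{d+e}$. The algebra $A^U$ is finitely generated, see \cite{Grosshans}. Therefore the convex hull $\Pol$ of all points $\lambda/d$, $\lambda\in\Gamma_d$, $d>0$, is a rational polytope, and each of its rational points has this form. It is called the {\it moment polytope}.

\section{Estimates in terms of the moment polytope}\label{SEC:polytope}
\subsection{Introduction}
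In this section $X$ is a cone and $\Pi_1\neq\varnothing$. For $\alpha\in\Pi_1$ put
$$m_\alpha=\max_{\mu\in\Pol}\mu_\alpha.$$
Fix a decomposition of $A_1$ into simple modules. A weight vector lying in one of the summands will be called a {\it coordinate}. We prove two results.

\begin{Thm}\label{Thm:gap}
For every $d\geqslant256N^4$ there is $\lambda\in\Gamma_d$ such that $\lambda_\alpha\geqslant dm_\alpha/(6N)$ for all $\alpha\in\Pi_1$.
\end{Thm}

\begin{Thm}\label{Thm:depth}
The field $\C(X)$ is generated by the coordinates $a$ such that $\delta_\alpha(a)\leqslant256rN^3m_\alpha$ for all $\alpha\in\Pi_1$.
\end{Thm}

Subsections \ref{SUB:distribution},\ref{SUB:gap} deal with the first theorem, and Subsections \ref{SUB:leading},\ref{SUB:depth} with the second. Lemma \ref{Lem:generic} is used in both proofs.

\subsection{Distribution of highest weights}\label{SUB:distribution}
Choose a maximal compact subgroup of $G$ containing the compact form of $T$, and a hermitian product $(\cdot,\cdot)$ on $V$ invariant under it. Let $x\in X$ be a unit vector. The vector $x^{\otimes d}$ lies in the submodule $A_d^*\subset V^{\otimes d}$. Denote by $w_d(\lambda)$ the squared length of its isotypic component of type $V(\lambda)^*$. Then $w_d$ is a probability distribution on $\Gamma_d$. We embed $\t^*$ into $\g^*$ as the annihilator of the root spaces.

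\begin{Lem}\label{Lem:moments}
Let $F$ be a $W$-invariant polynomial of degree at most $k$ on $\t^*$, with component $F_k$ of degree $k$. Then
\begin{equation}\label{eq:moment}
\sum_{\lambda\in\Gamma_d}w_d(\lambda)F(\lambda+\rho),\qquad d\geqslant0,
\end{equation}
is a polynomial in $d$ of degree at most $k$. If $\mu\in\t^*$ satisfies
\begin{equation}\label{eq:mu}
\mu(\xi)=-(\xi x,x)\quad\text{for all }\xi\in\g,
\end{equation}
then the coefficient of $d^k$ equals $F_k(\mu)$.
\end{Lem}
\begin{proof}
By the Harish-Chandra isomorphism, there is a central element $z\in\Env(\g)$ of order at most $k$ acting on each $V(\lambda)^*$ by $F(\lambda+\rho)$. Its symbol of order $k$ takes the value $F_k(\mu)$ at $-\mu$. The sum (\ref{eq:moment}) equals $(zx^{\otimes d},x^{\otimes d})$.

Expand $(\xi_1\cdots\xi_lx^{\otimes d},x^{\otimes d})$, $\xi_i\in\g$, by the Leibniz rule. Group the terms according to which of the $\xi_i$ act on the same tensor factor. A partition of $\{1,\ldots,l\}$ into $j$ blocks contributes a constant times $d(d-1)\cdots(d-j+1)$. So we get a polynomial of degree at most $l$, in which the coefficient of $d^l$ is $\prod_i(\xi_ix,x)$. Both claims follow.
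\end{proof}

\begin{Lem}\label{Lem:generic}
The set $\Gamma_{2N}$ contains a generic weight $\lambda^0$. In particular, $m_\alpha\geqslant1/(2N)$ for all $\alpha\in\Pi_1$.
\end{Lem}
\begin{proof}
Put $s=\#\Pi_0$, and let $F(\mu)$ be the coefficient of $t^s$ in $\prod_{\beta\in\Delta}(t+1-\mu_\beta)$. For a dominant weight $\lambda$, the equality $(\lambda+\rho)_\beta=1$ means that $\beta$ is simple and $\lambda_\beta=0$. So for a highest weight $\lambda$ of $A$, the number $F(\lambda+\rho)$ vanishes if $\lambda$ is not generic, and has the sign $(-1)^{N-s}$ otherwise.

Choose $x$ outside the zero set of some covariant of generic weight. Then (\ref{eq:moment}) is a nonzero polynomial of degree at most $2N$. It does not vanish at some $d\in\{0,\ldots,2N\}$, so $\Gamma_d$ contains a generic weight. Add to it an element of $\Gamma_{2N-d}$.
\end{proof}

\begin{Lem}[cf. \cite{Ness},\cite{KW}]\label{Lem:limit}
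For every rational point $\mu\in\Pol$ there is a unit vector $x\in X$ such that
$$\lim_{d\to\infty}\sum_{\lambda}w_d(\lambda)F\bigl((\lambda+\rho)/d\bigr)=F(\mu)$$
for all continuous functions $F$ on the dominant chamber.
\end{Lem}
\begin{proof}
Take a covariant $g\in A_e$ of weight $e\mu$, $e>0$. Let $x$ maximize $|g|$ among the unit vectors of $X$. For $\xi\in\b$ we have $g(\exp(t\xi)x)=\exp(-te\mu(\xi))g(x)$. Differentiating $\log|g|-e\log\|\cdot\|$ along this curve at $t=0$, we see that $\mu(\xi)+(\xi x,x)$ has zero real part. The same holds for $i\xi$, so (\ref{eq:mu}) is true on $\b$. Passing to adjoint operators gives it on $\g$.

By Lemma \ref{Lem:moments}, the claim holds for homogeneous $W$-invariant polynomials. The points $(\lambda+\rho)/d$ stay in a compact subset of the chamber, and real invariant polynomials separate the points of the chamber. It remains to apply the Stone--Weierstrass theorem.
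\end{proof}

\subsection{Proof of Theorem \ref{Thm:gap}}\label{SUB:gap}
Put $\vol(\mu)=\prod_{\beta\in\Delta_1}\mu_\beta$, and let $v>0$ be the maximum of $\vol$ on $\Pol$.

{\it Step 1.} Choose a rational point $\mu\in\Pol$ with $\vol(\mu)^2\geqslant\frac34v^2$, and take $x$ as in Lemma \ref{Lem:limit}. Put
$$\Phi(d)=\sum_\lambda w_d(\lambda)\vol(\lambda+\rho)^2.$$
For $\lambda$ orthogonal to $\Pi_0$, the number $\vol(\lambda+\rho)^2$ is a constant multiple of $\prod_{\beta\in\Delta^+}(\lambda+\rho)_\beta^2$. By Lemma \ref{Lem:moments}, $\Phi$ is a polynomial. By Lemma \ref{Lem:limit}, its leading term is $\vol(\mu)^2d^{2n}$.

Put $c=2N^2$. For $\beta\in\Delta_1$ we have $\rho_\beta\leqslant N\leqslant N\lambda^0_\beta$. Hence $\vol(\lambda+\rho)\leqslant\vol(\lambda+N\lambda^0)$ for $\lambda\in\Gamma_d$, and $\lambda+N\lambda^0\in\Gamma_{d+c}$. Thus
\begin{equation}\label{eq:Phi}
0\leqslant\Phi(j-c)\leqslant\max_{\lambda\in\Gamma_j}\vol(\lambda)^2\leqslant j^{2n}v^2\qquad\text{for all integers }j\geqslant c.
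\end{equation}

{\it Step 2.} Consider the polynomial $q(t)=v^{-2}t^{2n}\Phi(t^{-1}-c)$. It has degree at most $2N$ and satisfies $q(0)\geqslant3/4$. By (\ref{eq:Phi}), $0\leqslant q(1/j)\leqslant1$ for $j\geqslant c$. Put $J=8N^2$, and let $\|\cdot\|$ denote the supremum norm on $[0,1/J]$. Markov's inequality gives
$$\|q'\|\leqslant2(2N)^2J\|q\|=J^2\|q\|.$$
Each point of $[0,1/J]$ is within $1/(2J^2)$ of a point $1/j$ with $j\geqslant J$. Therefore $\|q\|\leqslant1+\|q\|/2$. So $\|q\|\leqslant2$ and $\|q'\|\leqslant2J^2$. For $d\geqslant4J^2=256N^4$ we get $q(1/d)\geqslant1/4$. By (\ref{eq:Phi}), there is $\lambda\in\Gamma_d$ with $\vol(\lambda/d)\geqslant v/2$.

{\it Step 3.} Let $\alpha\in\Pi_1$, and take $\mu'\in\Pol$ with $\mu'_\alpha=m_\alpha$. Evaluate $\vol$ at the point $(1-\frac1n)\frac\lambda d+\frac1n\mu'$ of $\Pol$. In the factor corresponding to $\alpha$ keep only the second summand, and in the other factors only the first. We obtain
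$$v\geqslant\Bigl(1-\frac1n\Bigr)^{n-1}\frac{dm_\alpha}{n\lambda_\alpha}\vol(\lambda/d)\geqslant\frac{dm_\alpha}{6N\lambda_\alpha}\,v.$$
This is the required inequality.\qed

\subsection{Leading weights}\label{SUB:leading}
Fix one simple summand $M\subset A_1$, with highest weight $\nu$. Choose a total order on the root lattice that is compatible with addition and makes the positive roots positive. It orders the weights of $M$. Write $M_\mu$ for a weight space, and $M_{>\mu}$, $M_{\geqslant\mu}$ for the corresponding sums of weight spaces. These sums are $B$-stable. For a subspace $M'\subset M$ let $\Omega(M')$ be the $\C(X)$-span of the rational $1$-forms $da$, $a\in M'$.

\begin{defi}
A weight $\mu$ of $M$ is {\it leading} if $\Omega(M_{\geqslant\mu})\neq\Omega(M_{>\mu})$.
\end{defi}

Let $Q$ be the set of leading weights. It contains $\nu$, and
\begin{equation}\label{eq:span}
\Omega(M)=\sum_{\mu\in Q}\Omega(M_\mu).
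\end{equation}
For a real linear combination $\ell$ of coroots put $h(\ell)=\max_{\mu\in Q}\langle\mu,\ell\rangle$. The function $h$ is convex and positively homogeneous.

\begin{Lem}\label{Lem:Q}
Let $\mu\in Q$.
\begin{enumerate}
\item If $\mu\neq\nu$, then $\mu+\gamma\in Q$ for some $\gamma\in\Pi$.
\item If $\beta\in\Delta^+$ and $\mu_\beta<0$, then $s_\beta\mu\in Q$.
\item For $\alpha\in\Pi_1$, the coefficient of $\alpha$ in $\nu-\mu$ is at most $Nh(\alpha^\vee)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $I_\mu\subset\C(X)\otimes M_\mu$ consist of the tensors $\sum c_i\otimes a_i$ with $\sum c_i\,da_i\in\Omega(M_{>\mu})$. Apply the Lie derivative along $e_{-\beta}$, $\beta\in\Delta^+$, to such a relation. The terms in which a coefficient is differentiated lie in $\Omega(M_{\geqslant\mu})$. Also $e_{-\beta}M_{>\mu}\subset M_{>\mu-\beta}$. Therefore $\sum c_i\otimes e_{-\beta}a_i\in I_{\mu-\beta}$.

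It follows that the unipotent group $U^-$ opposite to $U$ acts $\C(X)$-linearly, through the second factor, on
$$E=(\C(X)\otimes M)\Big/\bigoplus_\mu I_\mu.$$
The set of weights of $E$ is $Q$. Assertion 1 follows from the equality $M_\mu=\sum_{\gamma\in\Pi}e_{-\gamma}M_{\mu+\gamma}$. Assertion 2 follows from $M_\mu=e_{-\beta}^{k}M_{s_\beta\mu}$, where $k=-\mu_\beta$.

To prove assertion 3, put $k=h(\alpha^\vee)\geqslant0$. The space $M$ is spanned by the vectors $e_{-\alpha}^ja$, where $a$ is a weight vector killed by $e_\alpha$. If the image of $a$ in $E$ is nonzero, then its weight lies in $Q$, and so $e_{-\alpha}^{k+1}a=0$. Thus $e_{-\alpha}^{k+1}E=0$.

Write $U^-=R'U'$, where $R'$ corresponds to the negative roots involving $\alpha$, and $U'$ to the remaining ones. The $U'$-conjugates of $e_{-\alpha}$ span the sum of the root spaces whose roots contain $\alpha$ with coefficient $-1$. This sum generates the Lie algebra of $R'$. Hence there are conjugates $\eta_1,\ldots,\eta_s$, $s\leqslant N$, such that $\exp(\C\eta_1)\cdots\exp(\C\eta_s)$ is dense in $R'$. Indeed, as long as the product is not dense, one more factor can be chosen to raise the dimension of its closure. Each $\eta_i$ satisfies $\eta_i^{k+1}E=0$.

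Let $E^0$ be the span of the $U'$-orbit of the highest vector in $E$. Then $E$ is spanned by $R'E^0$, and so by the spaces $\eta_1^{j_1}\cdots\eta_s^{j_s}E^0$ with all $j_i\leqslant k$. Since each $\eta_i$ raises $\delta_\alpha$ by one, assertion 3 follows.
\end{proof}

\begin{Lem}\label{Lem:support}
Let $\alpha\in\Pi_1$. Let $\ell$ be a nonnegative combination of simple coroots in which $\alpha^\vee$ has coefficient at least $1$. Then $h(\alpha^\vee)\leqslant36r\,h(\ell)$.
\end{Lem}
\begin{proof}
First we check that
\begin{equation}\label{eq:monotone}
h(\ell'-t\gamma^\vee)\leqslant h(\ell')\qquad\text{whenever }\gamma\in\Delta^+,\ 0\leqslant t\leqslant\langle\gamma,\ell'\rangle.
\end{equation}
By convexity, it is enough to show that $h(s_\gamma\ell')\leqslant h(\ell')$. Let $\mu\in Q$. If $\mu_\gamma\geqslant0$, then $\langle\mu,s_\gamma\ell'\rangle\leqslant\langle\mu,\ell'\rangle$. Otherwise $s_\gamma\mu\in Q$ by Lemma \ref{Lem:Q}, and $\langle\mu,s_\gamma\ell'\rangle=\langle s_\gamma\mu,\ell'\rangle$. This proves (\ref{eq:monotone}).

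The decompositions $\ell=\sum_{\beta\in\Delta^+}c_\beta\beta^\vee$ with $c_\beta\geqslant0$ form a polytope. Choose a vertex minimizing $\sum c_\beta$. At most $r$ coroots occur in it. No two of them form an obtuse angle: otherwise their sum would be a coroot, and $\sum c_\beta$ could be decreased. So (\ref{eq:monotone}) allows us to delete the summands one at a time, and $c_\beta h(\beta^\vee)\leqslant h(\ell)$ for each $\beta$ that occurs. Comparing the coefficients of $\alpha^\vee$, we find such a $\beta$ with $c_\beta\geqslant1/(6r)$ whose support $S\subset\Pi$ contains $\alpha$.

Take $\mu\in Q$ with $\mu_\alpha=h(\alpha^\vee)$. By assertion 2 of Lemma \ref{Lem:Q}, there is $w$ in the Weyl group of $S$ such that $\mu'=w\mu$ lies in $Q$ and $\mu'_\gamma\geqslant0$ for all $\gamma\in S$. Then
$$h(\alpha^\vee)=\langle\mu',w\alpha^\vee\rangle\leqslant6\sum_{\gamma\in S}\mu'_\gamma\leqslant6\mu'_\beta\leqslant6h(\beta^\vee)\leqslant36r\,h(\ell).\qedhere$$
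\end{proof}

The next lemma says that every slice sees almost all leading weights.

\begin{Lem}\label{Lem:slice}
Let $Z$ be the slice of any covariant of generic weight. There are at most $n$ weights $\mu\in Q$ such that $M_\mu$ vanishes on $Z$.
\end{Lem}
\begin{proof}
For a smooth point $z\in X$, let $H_{\geqslant\mu}\subset H_{>\mu}\subset T_zX$ be the common kernels of the differentials of $M_{\geqslant\mu}$ and of $M_{>\mu}$, respectively. Their dimensions are constant along $U$-orbits. Since $RZ$ is open in $X$, these dimensions take their generic values at a general point $z\in Z$. For such $z$ we have $H_{\geqslant\mu}\neq H_{>\mu}$ for all $\mu\in Q$.

If $M_\mu$ vanishes on $Z$, then these two spaces have the same intersection with $T_zZ$. So for $\mu\in Q$ they have different images in $T_zX/T_zZ$. As $\mu$ varies, the images form a chain in a space of dimension $n$. This chain has at most $n$ jumps.
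\end{proof}

\subsection{Proof of Theorem \ref{Thm:depth}}\label{SUB:depth}
In the first two steps $M$ is as above and $\alpha\in\Pi_1$ is fixed.

{\it Step 1.} We choose a slice adapted to $\alpha$. Consider all $\ell=\sum_{\gamma\in\Pi_1}b_\gamma\gamma^\vee$ such that
$$b_\gamma\geqslant0\ \text{ for all }\gamma,\qquad b_\alpha\geqslant1,\qquad\langle\mu,\ell\rangle\leqslant m_\alpha\ \text{ for all }\mu\in\Pol.$$
For instance, $\ell=\alpha^\vee$ qualifies. Taking $\mu=\lambda^0/(2N)$, we get
\begin{equation}\label{eq:b}
\sum_\gamma b_\gamma\leqslant2Nm_\alpha.
\end{equation}
Choose $\ell$ with $\sum b_\gamma$ maximal. For each $\gamma\in\Pi_1$ there is a vertex $\mu$ of $\Pol$ with $\langle\mu,\ell\rangle=m_\alpha$ and $\mu_\gamma>0$, since otherwise $b_\gamma$ could be increased. The average of these vertices is a rational point of $\Pol$. So there is a covariant $g\in A_e$ of generic weight $\chi$ with $\langle\chi,\ell\rangle=em_\alpha$. We need no bound on $e$. Let $Z$ be the slice of $g$. It is stable under dilations.

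Suppose that $a\in M_\mu$ does not vanish on $Z$. For large $s$, the function $g^s\widetilde a$ is a covariant of degree $se+1$ and weight $s\chi+\mu$. Hence $\langle s\chi+\mu,\ell\rangle\leqslant(se+1)m_\alpha$, that is,
\begin{equation}\label{eq:onslice}
\langle\mu,\ell\rangle\leqslant m_\alpha\qquad\text{whenever }M_\mu|_Z\neq0.
\end{equation}

{\it Step 2.} Let $\mu\in Q$. By assertion 1 of Lemma \ref{Lem:Q}, one can pass from $\mu$ to $\nu$ inside $Q$ by adding simple roots one at a time. The space $M_\nu$ does not vanish on $Z$, because it consists of $U$-invariants. By Lemma \ref{Lem:slice}, after at most $n$ steps we meet a weight to which (\ref{eq:onslice}) applies. By (\ref{eq:b}), each step decreases the value of $\ell$ by at most $6Nm_\alpha$. So
$$h(\ell)\leqslant m_\alpha+6N^2m_\alpha\leqslant7N^2m_\alpha.$$
Lemma \ref{Lem:support} and assertion 3 of Lemma \ref{Lem:Q} now give
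\begin{equation}\label{eq:252}
\delta_\alpha(a)\leqslant252rN^3m_\alpha
\end{equation}
for every coordinate $a\in M$ of leading weight.

{\it Step 3.} Let $F_0$ be the field generated by the coordinates satisfying (\ref{eq:252}) for all $\alpha\in\Pi_1$. Let $F_1\supset F_0$ be the field generated by the coordinates listed in the theorem. By (\ref{eq:span}), applied to every summand of $A_1$, the differentials of the elements of $F_0$ span all rational $1$-forms on $X$. Hence $\C(X)$ is algebraic over $F_0$.

For $\gamma\in\Pi$, the derivation $e_{-\gamma}$ raises each $\delta_\alpha$ by at most $1$, and $1\leqslant2Nm_\alpha$. Therefore $e_{-\gamma}F_0\subset F_1$. Differentiating the minimal polynomial of an element of $F_1$ over $F_0$, we get $e_{-\gamma}F_1\subset F_1$. Since $F_1$ contains the highest vectors of $A_1$, it contains $A_1$. So $F_1=\C(X)$.\qed

\section{Generation of fields of covariants and of root monoids}\label{SEC:main}
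\subsection{Introduction}
Let $X$ be an arbitrary closed irreducible $G$-subvariety of $V$. Recall that $D=5000rN^4\leqslant26(\dim G)^5$. Here are our main results.

\begin{Thm}\label{Thm:main}
The field $\C(X)^U$ is generated by the covariants of degree at most $D$.
\end{Thm}

\begin{Cor}\label{Cor:lattice}
The lattice $\X_{G,X}$ is generated by the highest weights of $\C[X]_{\leqslant D}$. The field $\C(X)^B$ is generated by the Laurent monomials of weight zero in the covariants of degree at most $D$.
\end{Cor}

\begin{Thm}\label{Thm:tails}
The root monoid of $X$ is generated by the tails of degree at most $D$. These tails generate the group $\Lambda_{G,X}$, and $\Val_{G,X}$ consists of all $v\in\Hom(\X_{G,X},\Q)$ that are nonpositive on them. In particular, $\X_{G,X}$ and these tails determine $W_{G,X}$.
\end{Thm}

In Subsection \ref{SUB:cubic} we construct covariants from coordinates of small depth. The two theorems are proved in Subsections \ref{SUB:main},\ref{SUB:tails}. Subsection \ref{SUB:examples} contains examples showing their limits.

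\subsection{From coordinates to covariants}\label{SUB:cubic}
We keep the assumptions and the terminology of Section \ref{SEC:polytope}.

\begin{Prop}\label{Prop:cubic}
Let $\lambda\in\Gamma_d$ be generic. Suppose that $\C(X)$ is generated by the coordinates $a$ with $\delta(a)\leqslant\lambda$. Then $K$ is generated by the covariants of degree at most $3d$.
\end{Prop}
\begin{proof}
Let $K'\subset K$ be the field generated by these covariants. Choose a covariant $f\in A_d$ of weight $\lambda$, with slice $Z$. Let $M_f\cong V(\lambda)$ be the module generated by $f$.

{\it Step 1.} Let $R$ act on $\C[R]$ by left translations. Denote by $\C[R]_{\leqslant\lambda}$ the span of the weight vectors $p$ with $\delta(p)\leqslant\lambda$. This is an $R$-submodule. We embed it into $M_f$.

Let $\varepsilon\in M_f^*$ be the lowest vector with $\varepsilon(f)=1$. Define $\varphi:M_f\rightarrow\C[R]$ by $\varphi(a)(u)=\varepsilon(u^{-1}a)$. This map is $R$-equivariant and preserves depth. Its graded transpose is the map $\Env(\rr)\rightarrow M_f^*$, $\xi\mapsto\xi\varepsilon$. Recall the standard presentations
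$$V(\lambda)^*=\Env(\u)\Big/\sum_{\alpha\in\Pi}\Env(\u)e_\alpha^{\lambda_\alpha+1},\qquad
\Env(\rr)\cong\Env(\u)\Big/\sum_{\alpha\in\Pi_0}\Env(\u)e_\alpha.$$
They show that the transpose is surjective, and that every weight of its kernel contains some $\alpha\in\Pi_1$ with coefficient greater than $\lambda_\alpha$. So $\varphi$ is bijective in all depths $\leqslant\lambda$. Its inverse is an $R$-equivariant map
$$\iota:\C[R]_{\leqslant\lambda}\rightarrow M_f,\qquad\iota(1)=f.$$
For $p\in\C[R]_{\leqslant\lambda}$ put $[p]=\widetilde{\iota(p)}\in K$. In particular, $[1]=f\in K'$.

{\it Step 2.} We prove that $[p]\in K'$ for every weight vector $p\in\C[R]_{\leqslant\lambda}$, by induction on $\sum_\alpha\delta_\alpha(p)$. Let $\m\subset\C[R]$ be the ideal of the unit element. It is spanned by the weight vectors of nonzero depth.

For $\beta\in\Delta_1$, the derivative of $\varphi(e_{-\beta}f)$ at the unit along $e_\beta$ is $-\lambda([e_\beta,e_{-\beta}])\neq0$. So the functions $\varphi(e_{-\beta}f)$ form a basis of $\m$ modulo $\m^2$. If $p$ is one of them, then $[p]=0$ by the definition of $Z$. Hence we may assume that $p=p_1p_2$, where $p_1,p_2\in\m$ are weight vectors.

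Consider the function
$$\Psi(u_1,u_2,u_3)=p_1(u_2^{-1}u_1)\,p_2(u_3^{-1}u_1)$$
on $R^3$. It is invariant under simultaneous left translations and has the same weight as $p$. Moreover, $\Psi(u,1,1)=p(u)$ and $\Psi(1,u,1)=\Psi(1,1,u)=0$. Therefore
$$\Psi=p\otimes1\otimes1+\sum_iq_i\otimes q_i'\otimes q_i'',$$
where the factors are weight vectors and at least two factors of each summand lie in $\m$. The depths of the three factors add up to $\delta(p)$, so the inductive hypothesis applies to each of them.

Apply $\iota$ to the factors and multiply them in $A$. We obtain an element of $A_{3d}^R=A_{3d}^U\subset K'$. It is fixed by $a\mapsto\widetilde a$, so it equals $f^2[p]+\sum_i[q_i][q_i'][q_i'']$. Thus $[p]\in K'$.

{\it Step 3.} Let $a$ be a coordinate with $\delta(a)\leqslant\lambda$. For $u\in R$ write
\begin{equation}\label{eq:coaction}
ua=a+\sum_ip_i(u)a_i,
\end{equation}
where $p_i\in\m$ are weight vectors, $a_i$ are coordinates, and $\delta(p_i)+\delta(a_i)=\delta(a)$. The tensor $1\otimes a+\sum p_i\otimes a_i$ is $R$-invariant. Hence $fa+\sum\iota(p_i)a_i$ lies in $A^U_{d+1}\subset K'$. This element equals $f\widetilde a+\sum[p_i]\widetilde a_i$. By Step 2 and induction on the depth, $\widetilde a\in K'$.

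Finally, $a(uz)=(u^{-1}a)(z)$. So (\ref{eq:coaction}) shows that $a\in K'\otimes\C[R]$. By the hypothesis, $\C(X)$ is generated by $K'$ and the functions $y_\beta$. These functions are algebraically independent over $K$. Therefore $K'=K$.
\end{proof}

\begin{Rem}
For $G=\SL_2$ one can take $d=1$ and the largest highest weight of $A_1$. This recovers the classical bound $3$.
\end{Rem}

\subsection{Proof of Theorem \ref{Thm:main}}\label{SUB:main}
By Subsection \ref{SUB:cones}, we may assume that $X$ is a nonzero cone. If $\Pi_1=\varnothing$, then $U$ acts trivially, and degree $1$ suffices. Otherwise put $d=1536rN^4$. Theorem \ref{Thm:gap} provides a generic weight $\lambda\in\Gamma_d$ with
$$\lambda_\alpha\geqslant256rN^3m_\alpha\qquad\text{for all }\alpha\in\Pi_1.$$
By Theorem \ref{Thm:depth}, the hypothesis of Proposition \ref{Prop:cubic} holds. So $K$ is generated by the covariants of degree at most
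$$D_0:=3d=4608rN^4\leqslant D.$$
This proves the theorem.

\begin{proof}[Proof of Corollary \ref{Cor:lattice}]
Let $g_1,\ldots,g_s$ be covariants of degree at most $D_0$ that generate $K$. For $0\neq\phi\in K_\chi$, the ideal of denominators of $\phi$ in $\C[g_1,\ldots,g_s]$ is nonzero and $T$-stable. Hence $\phi$ is a ratio of two polynomials in the $g_i$, each of which is a combination of monomials of a single weight. Both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:tails}}\label{SUB:tails}
Let $\Sigma$ be the monoid generated by the tails of degree at most $D$. There is a covariant $f\in A_{\leqslant2N}$ of generic weight $\lambda$. This is Lemma \ref{Lem:generic} for $\widehat X$ if $\Pi_1\neq\varnothing$, and otherwise we take $f=1$. We use the slice of $f$ and the module $M_f$ generated by $f$. Consider the graded subalgebra
$$\mathcal S=\bigoplus_{\chi\in\X_{G,X}}\mathcal S_\chi\subset\C(X),\qquad\mathcal S_\chi=K_\chi\otimes\C[R].$$
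It contains $A$. Put $\mathcal S_{\preceq\chi}=\bigoplus_{\sigma\in\Sigma}\mathcal S_{\chi-\sigma}$.

{\it Step 1.} Let $M\subset A_{\leqslant D_0}$ be a simple module with highest weight $\chi$. Let $a\in M$ have weight $\chi-\sigma$, where $\sigma$ has height at most $2N$. We claim that $a\in\mathcal S_{\preceq\chi}$.

Write $ua=\sum_ip_i(u)a_i$ for $u\in R$, with weight vectors $p_i\in\C[R]$ and $a_i\in M$. At a point $x=uz$, $z\in Z$, we have
\begin{equation}\label{eq:two}
\widetilde a(x)=\sum_ip_i(u)a_i(x),\qquad a(x)=\sum_ip_i(u^{-1})\widetilde a_i(x).
\end{equation}
Since $y_\beta$ has weight $-\beta$, each $p_i$ is a polynomial of degree at most $2N$ in the $y_\beta$. By the first equality, $f^{2N}\widetilde a\in M_f^{2N}M$. If $\widetilde a\neq0$, this is a highest vector of weight $2N\lambda+\chi-\sigma$. Multiplying by the copies of $M_f$ one at a time, we see that $\sigma$ is a sum of $2N$ tails of degree at most $D_0+4N^2\leqslant D$. So $\widetilde a\in\mathcal S_{\preceq\chi}$. The same applies to each $\widetilde a_i$, and the second equality in (\ref{eq:two}) proves the claim.

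{\it Step 2.} Let $\xi\in\g$, and let $g_1,\ldots,g_s$ be as in the proof of Corollary \ref{Cor:lattice}. By Step 1, the algebra $\mathcal S_{\preceq0}$ contains the functions
$$\frac{\xi g_i}{g_i}\qquad\text{and}\qquad\xi y_\beta=\frac{\xi e_{-\beta}f}{f}-y_\beta\frac{\xi f}{f}.$$
So it contains $(\xi\phi)/\phi$ for every monomial $\phi$ in the $g_i$. If $\phi=\sum\phi_j\neq0$, where the $\phi_j$ are nonzero multiples of monomials of one weight, then
$$\frac{\xi\phi}{\phi}=\sum_j\frac{\phi_j}{\phi}\cdot\frac{\xi\phi_j}{\phi_j}\in\mathcal S_{\preceq0}.$$
Every nonzero element of $K_\chi$ is a ratio of two such sums. We conclude that
\begin{equation}\label{eq:stable}
\g\,\mathcal S_\chi\subset\mathcal S_{\preceq\chi}\qquad\text{for all }\chi\in\X_{G,X}.
\end{equation}
Consequently, {\it every} simple submodule of $A$ with highest weight $\chi$ lies in $\mathcal S_{\preceq\chi}$. If $M_1,M_2$ have highest weights $\nu_1,\nu_2$, then $M_1M_2\subset\mathcal S_{\preceq\nu_1+\nu_2}$. A highest vector of weight $\nu$ lies in $\mathcal S_\nu$. So every tail belongs to $\Sigma$, and $\Sigma$ is the root monoid.

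{\it Step 3.} The remaining assertions express the known relations between tails, central automorphisms and valuations, cf. \cite{Knop8}. We include the arguments because $X$ need not be normal.

For $\theta\in\Hom(\X_{G,X},\C^\times)$ consider the operator on $A$ acting by $\theta(\chi)$ on the isotypic component of type $V(\chi)$. It is multiplicative if and only if $\theta$ is trivial on all tails. The central automorphisms are exactly the automorphisms obtained in this way. Hence $\Lambda_{G,X}$ is the group generated by $\Sigma$.

An invariant valuation is constant on the nonzero elements of a simple submodule of $A$. So every $v\in\Val_{G,X}$ is nonpositive on tails. Conversely, let $v$ be nonpositive on $\Sigma$. The formula $\overline v(\sum s_\chi)=\min\{v(\chi)\mid s_\chi\neq0\}$, $s_\chi\in\mathcal S_\chi$, defines a valuation of $\mathcal S$, and so of $\C(X)$. By (\ref{eq:stable}), the action of $\g$ on $\mathcal S$ does not decrease $\overline v$. For $a\in A$ and $g\in G$ we have $ga\in\Env(\g)a$, whence $\overline v(ga)\geqslant\overline v(a)$. So $\overline v$ is $G$-invariant. It is central and induces $v$.\qed

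\subsection{Examples}\label{SUB:examples}
\begin{Ex}[The bound must grow with $G$]
Let $G=\SL_k$ act on $k\times k$ matrices by left multiplication, with $U$ upper unitriangular. The algebra of $U$-invariants is generated by the $j\times j$ minors in the last $j$ rows, $1\leqslant j\leqslant k$. Covariants of degree less than $k$ do not involve the first row, so the determinant is not a rational function of them. Thus degree $r+1$ is necessary.
\end{Ex}

\begin{Ex}[No bound for the algebra]
Let $G=\SL_2$, and let $X=V$ be the space of pairs $(v,F)$, where $v\in\C^2$ and $F$ is a form of degree $k$ on $\C^2$. The covariant $F(v)$ has weight $0$ and degree $k+1$. A product of covariants has weight $0$ only if all factors do, and no nonconstant invariant depends on $v$ alone. So $F(v)$ is not a polynomial in covariants of smaller degree.
\end{Ex}

\begin{Ex}[No bound for $G$-invariants]
Let $G=\SL_2$ and
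$$X=\{(v,w,av^k)\mid\det(v,w)=1,\ a\in\C\}\subset\C^2\oplus\C^2\oplus S^k\C^2.$$
Then $\C[X]^G=\C[a]$. The action $t(v,w,F)=(tv,t^{-1}w,F)$ of $\C^\times$ preserves $X$. Its weights on $A_{\leqslant d}$ lie between $-d$ and $d$, while the weight of $a$ is $\pm k$. So every nonconstant invariant has degree at least $k$.
\end{Ex}

\section{Algorithm}\label{SEC:algorithm}
Corollary \ref{Cor:lattice} reduces the computation of weight lattices to linear algebra. For fixed $G$, the spaces involved have dimension polynomial in $\dim V$. The procedure is uniform rather than fast: where the algorithm of \cite{lattices} applies, it is far more practical.

{\it Case 1.} Let $X$ be closed in $V$, with known ideal $I$. Find the $B$-eigenvectors in $\C[V]_{\leqslant D}/(I\cap\C[V]_{\leqslant D})$. They generate $\C(X)^U$, and their weights generate $\X_{G,X}$. Decomposing the products of the simple summands of this module, we find $\Lambda_{G,X}$, $\Val_{G,X}$ and $W_{G,X}$ by Theorem \ref{Thm:tails}.

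{\it Case 2.} Let $X$ be an irreducible locally closed $G$-subvariety of $\mathbb P(V)$. Apply Case 1 to the cone over its closure and to the group $\C^\times\times G$, which has the same number $D$. The weight lattice of the cone is generated by the pairs $(d,\lambda)$ with $d\leqslant D$ and $\lambda\in\Gamma_d$. The lattice $\X_{G,X}$ is its intersection with the hyperplane $d=0$.

{\it Case 3.} Let $X=G/H$, where $H$ is any algebraic subgroup. By Chevalley's theorem, $H$ is the stabilizer of a line $\C v$ in some module $V$, so Case 2 applies. No equations are needed here: $\lambda\in\Gamma_d$ if and only if $v^d\in S^dV$ has a nonzero isotypic component of type $V(\lambda)^*$.

\end{document}
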